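# Localized singular integrals on $h^1$: a short proof of the Dafni–Lau theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni and Lau proved that two ways of localizing a singular integral are equivalent as regards boundedness on the local Hardy space $h^1(\mathbb R^n)$. We prove this with one elementary estimate and a geometric series, using no boundedness theorem for singular integrals. The proof also removes all smoothness assumptions on the localizing functions. In an independent last section, one duality argument gives both of their theorems on commutators.

## 1. Introduction

Fix $\Phi\in\mathcal S(\mathbb R^n)$ with $\int\Phi=1$. Goldberg's space $h^1$ [G] consists of the $f\in L^1$ for which
$$\|f\|_{h^1}=\|Mf\|_1<\infty,\qquad Mf=\sup_{0<t<1}|\Phi_t*f|.$$

Let $K$ be a measurable function on $\mathbb R^n\setminus\{0\}$ such that, uniformly in $x$, $y$ and $0<r<R$,
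$$|K(x)|\lesssim |x|^{-n},\qquad \int_{|x|\ge 2|y|}|K(x-y)-K(x)|\,dx\lesssim1,\qquad \Big|\int_{r<|x|<R}K\Big|\lesssim 1. \tag{1}$$
The singular integral and its two localizations are
$$Tf=(\mathrm{p.v.}\,K)*f,\qquad T_\eta f=(\mathrm{p.v.}\,K\eta)*f,\qquad T^\psi f=T(f-\psi*f).$$
If $\int_{\epsilon<|x|\le1}K$ has no limit as $\epsilon\to0$, all principal values are taken along a fixed sequence on which it converges.

Let $\chi$ be the indicator function of the closed unit ball. Our only assumptions on the measurable functions $\eta$ and $\psi$ are
$$\int\frac{|\eta(x)-\chi(x)|}{|x|^n}\,dx<\infty, \tag{2}$$
$$\int|\psi(y)|\log(2+|y|)\,dy<\infty,\qquad \int\psi=1. \tag{3}$$

### The known result

**Theorem A** (Dafni and Lau [DL, Theorem 3.2]). *Let $0<\delta\le1$, and assume the following.*

- *$K$ satisfies the first and third conditions in (1), and $|K(x-y)-K(x)|\lesssim|y|^\delta|x|^{-n-\delta}$ for $2|y|\le|x|$.*
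- *$\eta$ is bounded, satisfies (2), and $|\eta(x-y)-\eta(x)|\lesssim|y|^\delta|x|^{-\delta}$ for $0<2|y|\le|x|$.*
- *$\psi\in L^1\cap L^2$, $\int\psi=1$, and*
$$\int_{|x|\ge1}\Big[\frac1{|x|^n}\int_{|y|\ge|x|/2}|\psi(y)|\,dy+\frac1{|x|^{n+\delta}}\int_{|y|\le|x|/2}|y|^\delta|\psi(y)|\,dy\Big]dx<\infty,$$
$$\int_{|x|\ge1}\int_{|y|\le|x|/2}\frac{|\psi(x-y)-\psi(x)|}{|y|^n}\,dy\,dx<\infty .$$

*Then $T_\eta$ is bounded on $h^1$ if and only if $T^\psi$ is.*

These hypotheses imply (1)–(3). Integrating the Hölder condition on $K$ gives the middle condition in (1). Condition (3) holds because, by Tonelli's theorem,
$$\int_{|x|\ge1}\frac1{|x|^n}\int_{|y|\ge|x|/2}|\psi(y)|\,dy\,dx=|S^{n-1}|\int|\psi(y)|\log^+(2|y|)\,dy.$$

The proof in [DL] is the only earlier one I know. It shows that $T_\eta-T^\psi$ has an integrable kernel. This takes the $L^2$ bound for the maximal truncated singular integral, almost everywhere convergence of the truncations, and pointwise estimates on three regions, uniform in the truncation. Goldberg's Riesz transform characterization of $h^1$ is then used to pass from $L^1$ to $h^1$.

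### What is new

**Theorem 1.** *Assume (1)–(3). There are $\rho,E\in L^1$ with $\|\rho\|_1\le\frac12$ such that*
$$T^\psi f=T_\eta f-\rho*T_\eta f+E*f\qquad(f\in L^1). \tag{4}$$
*Let $X$ be $h^1$ or $L^1$, and let $f\in X$. Then $T_\eta f\in X$ if and only if $T^\psi f\in X$, and*
$$\|f\|_X+\|T_\eta f\|_X\approx\|f\|_X+\|T^\psi f\|_X$$
*with constants independent of $f$. In particular, $T_\eta$ is bounded on $h^1$ if and only if $T^\psi$ is.*

This contains Theorem A and drops four of its hypotheses: boundedness and smoothness of $\eta$, and square integrability and smoothness of $\psi$.

The new idea is that $T_\eta-T^\psi$ need not be estimated. It is enough to compare the two operators up to an invertible factor, and this factor absorbs the rough part of $\psi$.

The ingredients are classical. Splitting a function into a nice part and a part of small norm is the device used in proofs of Wiener's $1/f$ lemma. Logarithmic moment conditions like (3) go back to Calderón and Zygmund [CZ].

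## 2. Proof of Theorem 1

Write $\mathrm{p.v.}\,K=K_0+k$, where $K_0=\mathrm{p.v.}\,K\chi$ is a compactly supported distribution and $k=K(1-\chi)\in L^2$. The Fourier transforms of both are functions. Hence every convolution below is a tempered distribution, given by a product of functions on the Fourier side, and may be regrouped freely.

With $\delta_0$ the Dirac mass, the kernels of $T_\eta$ and $T^\psi$ are
$$W_\eta=K_0+u,\qquad W^\psi=(\delta_0-\psi)*K_0+v,$$
where $u=K(\eta-\chi)$ and $v=k-\psi*k$.

**Step 1: $u$ and $v$ are integrable.** For $u$ this follows from (2) and the size of $K$. For $v$, fix $y$ and put $R=2+2|y|$. If $|x|>R$, then $k$ agrees with $K$ at both $x$ and $x-y$. So by (1),
$$\|k-k(\cdot-y)\|_1\le 2\int_{1<|x|\le 2R}|K|+\int_{|x|>R}|K(x)-K(x-y)|\,dx\lesssim\log(2+|y|).$$
Since $\int\psi=1$, we have $v(x)=\int\psi(y)\,[k(x)-k(x-y)]\,dy$. Thus $v\in L^1$ by (3).

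**Step 2: the identity.** By density, write $\psi=\phi+\rho$ with $\phi\in C_c^\infty$ and $\|\rho\|_1\le\frac12$. Since $K_0$ has compact support, $\phi*K_0\in C_c^\infty$. Therefore
$$W^\psi=(\delta_0-\rho)*W_\eta+E,\qquad E=v-\phi*K_0-u+\rho*u\in L^1.$$
This is (4).

**Step 3: inversion.** The series $\sigma=\rho+\rho*\rho+\cdots$ converges in $L^1$, with $\|\sigma\|_1\le1$ and $(\delta_0+\sigma)*(\delta_0-\rho)=\delta_0$. Hence
$$T_\eta f=(\delta_0+\sigma)*(T^\psi f-E*f). \tag{5}$$
For $w\in L^1$ we have $M(w*f)\le|w|*Mf$ pointwise. So $\|w*f\|_X\le\|w\|_1\|f\|_X$ holds for $X=h^1$, as it does for $X=L^1$. Now (4) and (5) give
$$\|T^\psi f\|_X\le\tfrac32\|T_\eta f\|_X+\|E\|_1\|f\|_X,\qquad \|T_\eta f\|_X\le2\|T^\psi f\|_X+2\|E\|_1\|f\|_X .$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Consequences

Fix $\psi_0\in\mathcal S$ with $\widehat{\psi_0}=1$ near the origin, and let $R_1,\dots,R_n$ be the Riesz transforms. In this section only, we use three classical facts.

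- Under (1), $T$ is bounded on $L^2$ and on the real Hardy space $H^1$ ([BCP], [FS], [S, Chapter III, §3]).
- $\|f-\psi_0*f\|_{H^1}\lesssim\|f\|_{h^1}$ [G, Lemma 4].
- A function $f\in L^1$ lies in $h^1$ if and only if $R_j^{\psi_0}f\in L^1$ for every $j$ [G, Theorem 2].

**Corollary 2.** *Assume (1)–(3).*

*(a) Both $T_\eta$ and $T^\psi$ are bounded on $h^1$.*

*(b) For $f\in L^1$, the following are equivalent: $f\in h^1$; $(R_j)_\eta f\in L^1$ for every $j$; $R_j^\psi f\in L^1$ for every $j$.*

*Proof.* By the first two facts, $T^{\psi_0}$ maps $h^1$ boundedly into $H^1\subset h^1$. Apply Theorem 1 with $X=h^1$, first to the pair $(\eta,\psi_0)$ and then to $(\eta,\psi)$. This gives (a). The same two applications with $X=L^1$ turn the third fact into (b). ∎

Under the hypotheses of Theorem A, part (b) is in [DL, Corollary 3.1], and part (a) is implicit in the remarks that follow it.

**Remark.** Under (1)–(3), the kernel of $T_\eta-T^\psi$ can fail to be integrable, so the original strategy cannot give Theorem 1. Indeed, this kernel is $u-v+K_0*\psi$. By (b) with $\eta=\chi$, it is integrable for all the Riesz transforms exactly when $\psi\in h^1$. But (3) allows every compactly supported $\psi\in L^1$ of integral one.

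## 4. The commutator theorems

The second half of [DL] concerns commutators. This section reproves its two boundedness theorems and is independent of Sections 2 and 3.

### Statement

For a ball $B$ of radius $r$, put $\ell_B=\log(1+1/r)$ and $\|u\|_{p,B}=(|B|^{-1}\int_B|u|^p)^{1/p}$. Let $c_Bu$ be the mean of $u$ on $B$ if $r<1$, and $0$ if $r\ge1$. Then
$$\|u\|_{\mathrm{bmo}}=\sup_B\|u-c_Bu\|_{1,B}.$$

Let $a$ be supported in $B$ with $\|a\|_2\le|B|^{-1/2}$. Call $a$ an *ordinary atom* if $r\ge1$ or $\int a=0$. Given $b\in\mathrm{bmo}$, call $a$ a *$b$-atom* if
$$\Big|\int a\Big|\le\frac1{\ell_B^{2}},\qquad \Big|\int a\,(b-c_Bb)\Big|\le\frac{1}{\ell_B}\sup_{B'}\|b-c_{B'}b\|_{2,B'}. \tag{6}$$
These are the approximate $h^1_b$ atoms of [DL].

Let $S$ be an *inhomogeneous singular integral operator*. This means that $S$ is bounded on $L^2$ and is represented off the diagonal by a kernel $N$ such that, for some $\varepsilon>0$ and $0<\delta\le1$,
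$$|N(x,y)|\lesssim\min\{|x-y|^{-n},|x-y|^{-n-\varepsilon}\},$$
$$|N(x,y)-N(x,z)|+|N(y,x)-N(z,x)|\lesssim\frac{|y-z|^\delta}{|x-y|^{n+\delta}}\qquad(2|y-z|\le|x-y|).$$

**Theorem 3** ([DL, Theorems 5.1 and 5.3]). *Let $b\in\mathrm{bmo}$ and let $a$ be a $b$-atom.*

*(i) $\|[b,S]a\|_1\lesssim\|b\|_{\mathrm{bmo}}$.*

*(ii) Suppose that every ordinary atom $\alpha$ on every ball $B$ of radius less than $1$ satisfies*
$$\Big|\int S\alpha\Big|\le\frac{A_0}{\ell_B},\qquad\Big|\int(b-c_Bb)\,S\alpha\Big|\le\frac{A}{\ell_B}. \tag{7}$$
*Then $\|[b,S]a\|_{h^1}\lesssim\|b\|_{\mathrm{bmo}}+A$.*

*The constants depend only on $n$, $S$ and, in (ii), $A_0$.*

By $L^2$ duality and the John–Nirenberg inequality, the first condition in (7) is the hypothesis $S^*1\in\mathrm{LMO}_{\rm loc}$ of [DL]. The second, with $A=1$, is their hypothesis on $S_B^*b$. The arXiv text prints $\ell_B$ in place of $1/\ell_B$ there. The reciprocal is meant, since their proof uses it to verify a molecular cancellation bound of $1/\ell_B$.

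The proofs in [DL] use a decomposition of $b$-atoms and, for (ii), the molecular theory and the $h^1$ boundedness theorem of [DLPV]. We need none of these. We use only three standard facts:

- $S$ and its transpose $S^t$ are bounded on $L^p$ for $1<p<\infty$ [S, Chapter I].
- $\|u-c_Bu\|_{4,B}\lesssim\|u\|_{\mathrm{bmo}}$, by the John–Nirenberg inequality [JN].
- $h^1$ is the dual of the closure of $C_c^\infty$ in $\mathrm{bmo}$ [D].

The duality method and the splitting in Step 1 below follow Ky [Ky]. For symbols of logarithmic mean oscillation, more general results are in [BDK].

### Proof of Theorem 3

Directly from the definition of $c_B$,
$$|c_Bu-c_{2B}u|\le2^n\|u-c_{2B}u\|_{1,2B}. \tag{8}$$
A ball of radius less than $1$ reaches radius at least $1$ after $O(\ell_B)$ doublings. Telescoping (8) and using the John–Nirenberg inequality, we get, for all balls and all $j\ge0$,
$$|c_Bu|\lesssim\ell_B\|u\|_{\mathrm{bmo}},\qquad\|u-c_Bu\|_{4,2^jB}\lesssim(j+1)\|u\|_{\mathrm{bmo}}. \tag{9}$$

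Rescaling $b$ does not change the class of $b$-atoms. So we take $g\in C_c^\infty$ and normalize as follows:

- in case (i), $\|b\|_{\mathrm{bmo}}\le1$ and $\|g\|_\infty\le1$;
- in case (ii), $\|b\|_{\mathrm{bmo}}+A\le1$ and $\|g\|_{\mathrm{bmo}}\le1$.

The function $[b,S]a$ is locally integrable, since $b\in L^2_{\rm loc}$, $Sa\in L^2$ and $ba\in L^{4/3}$. In both cases it therefore suffices, by duality, to prove $|\int g\,[b,S]a|\lesssim1$.

**Step 1: ordinary atoms.** Let $\alpha$ be an ordinary atom on any ball $B$, and let $\gamma=\min(\delta,\varepsilon)$. For $j\ge2$ we have
$$|S\alpha|\lesssim2^{-j\gamma}|2^jB|^{-1}\quad\text{on }2^jB\setminus2^{j-1}B.$$
If $r<1$, this follows from $\int\alpha=0$ and the smoothness of $N$. If $r\ge1$, it follows from the decay of $N$. Using the $L^2$ bound for $S$ on $2B$, we obtain, for every measurable $w$,
$$\int|w\,S\alpha|\lesssim\sum_{j\ge1}2^{-j\gamma}\|w\|_{2,2^jB}. \tag{10}$$

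Let $q$ be either $1$ or $b-c_Bb$. We claim that $|\int gq\,S\alpha|\lesssim1$. Apply (10) with $w=gq$ in case (i), and with $w=(g-c_Bg)q$ in case (ii). In both cases (9) gives $\|w\|_{2,2^jB}\lesssim j^2$, so the sum is $O(1)$. In case (ii) there remains the term $c_Bg\int q\,S\alpha$. It vanishes if $r\ge1$, and otherwise it is $O(1)$ by (7) and (9). This proves the claim.

Put $G=S^tg$ and $V_B=S^t((b-c_Bb)g)$. Taking the supremum over $\alpha$ in the claim gives
$$\|G-c_BG\|_{2,B}+\|V_B-c_BV_B\|_{2,B}\lesssim1\qquad\text{for every ball }B. \tag{11}$$

**Step 2: the means.** By (11), $\|G\|_{\mathrm{bmo}}\lesssim1$, so $|c_BG|\lesssim\ell_B$. Put $m_B=c_BV_B$. Since $V_B=V_{2B}+(c_{2B}b-c_Bb)G$, estimates (8) and (11) give, for $r<1$,
$$|m_B-m_{2B}|\lesssim1+|c_BG|\lesssim\ell_B .$$
Also $m_B=0$ when $r\ge1$. Summing over $O(\ell_B)$ doublings yields $|m_B|\lesssim\ell_B^2$ for every ball.

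**Step 3: the $b$-atom.** Let $B$ be the ball of $a$, and put $\beta=b-c_Bb$. Since $[b,S]=[\beta,S]$,
$$\begin{aligned}\int g\,[b,S]a&=\int a\,(V_B-\beta G)\\&=\int a\,(V_B-m_B)-\int a\beta\,(G-c_BG)+m_B\int a-c_BG\int a\beta .\end{aligned}$$
The first term is $O(1)$ by the Cauchy–Schwarz inequality and (11). The second is $O(1)$ by (9) and Hölder's inequality with exponents $2,4,4$. The last two are $O(1)$ by Step 2 and (6). ∎

## References

[BCP] A. Benedek, A. P. Calderón and R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962), 356–365.

[BDK] T. A. Bui, X. T. Duong and L. D. Ky, *Endpoint estimates for commutators of singular integral operators associated with admissible functions*, arXiv:2609.23662.

[CZ] A. P. Calderón and A. Zygmund, *On the existence of certain singular integrals*, Acta Math. 88 (1952), 85–139.

[D] G. Dafni, *Local VMO and weak convergence in $h^1$*, Canad. Math. Bull. 45 (2002), 46–59.

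[DL] G. Dafni and C. H. Lau, *$h^1$ boundedness of localized operators and commutators with bmo and lmo*, arXiv:2302.00542.

[DLPV] G. Dafni, C. H. Lau, T. Picon and C. Vasconcelos, *Inhomogeneous cancellation conditions and Calderón–Zygmund type operators on $h^p$*, Nonlinear Anal. 225 (2022), 113110.

[FS] C. Fefferman and E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972), 137–193.

[G] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979), 27–42.

[JN] F. John and L. Nirenberg, *On functions of bounded mean oscillation*, Comm. Pure Appl. Math. 14 (1961), 415–426.

[Ky] L. D. Ky, *Endpoint estimates for commutators of singular integrals related to Schrödinger operators*, Rev. Mat. Iberoam. 31 (2015), 1333–1373.

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
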